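\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the elliptic law for permanental roots]{Failure of the elliptic law for the permanental roots of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roots of the permanental polynomial $\per(z-A)$ are studied for the Gaussian ensembles lying between the Ginibre ensemble ($\tau=0$) and the GUE ($\tau=1$). At the two endpoints the roots are known to follow the circular law and a rotated semicircle law, as predicted by Fyodorov from the second moment of the polynomial. For $0<\tau<1$ the same prediction gives the uniform law on an ellipse. It is proven that this is false for every such $\tau$. The roots are asymptotically confined to the ellipse and have the predicted density on an explicit double sector, but on an explicit open set the polynomial is exponentially smaller than its root mean square. The two regimes meet at a critical angle at the centre of the ellipse. The failure persists for non-Gaussian entries with the same covariance.
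\end{abstract}

\maketitle

\section{Introduction of the model}

\subsection{Introduction}
The permanent of an $n\times n$ matrix is $\per M=\sum_{\pi}\prod_iM_{i\pi(i)}$, where $\pi$ runs over all permutations. For a random matrix $A$ put
\begin{equation*}
p_n(z)=\per(z-A),\qquad U_n(z)=\frac1n\log|p_n(z)|,
\end{equation*}
and let $\mu_n$ be the empirical measure of the $n$ roots of $p_n$, the \emph{permanental roots} of $A$. These roots are not preserved by a change of basis, so the standard tools for eigenvalues do not apply to them.

Their study was begun by Fyodorov \cite{Fyodorov}. He computed $\E|p_n(z)|^2$ for several ensembles and proposed that, as for characteristic polynomials, logarithm and expectation can be interchanged:
\begin{equation}\label{commute}
\lim_{n\to\infty}\frac1n\,\E\log|p_n(z)|^2=\lim_{n\to\infty}\frac1n\log\E|p_n(z)|^2 .
\end{equation}
This led him to conjecture that $\mu_n$ tends to the semicircle law on $[-2i,2i]$ for the Gaussian unitary ensemble (GUE), and to the uniform law on the unit disc for the Ginibre ensemble.

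Both conjectures are now theorems of Feng and Yao; see \cite{FengYao} for the Hermitian case and the account in \cite{HanSong} for the Ginibre case. Han and Song \cite{HanSong} extend the circular law for permanental roots to more general independent entries and to sparse variance profiles. In related work, Koehler and Leung prove that the permanent of a Ginibre matrix is typically within a polynomial factor of its root mean square \cite{KL1}; see also \cite{KL2} for Wigner matrices. These results concern matrices which either are Hermitian or have independent entries. To the author's knowledge, the root distribution has remained open for all the ensembles in between.

\subsection{Permanental roots in the ellipse ensemble}
Let $H_1,H_2$ be independent GUE matrices with entries of variance $1/n$. The \emph{ellipse ensemble}, or elliptic Ginibre ensemble, is the law of
\begin{equation}\label{defA}
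A=\sqrt{\frac{1+\tau}{2}}\,H_1+i\sqrt{\frac{1-\tau}{2}}\,H_2 .
\end{equation}
Thus $X=\sqrt n\,A$ is a centered Gaussian matrix with
\begin{equation}\label{cov}
\E X_{ij}\overline{X_{kl}}=\delta_{ik}\delta_{jl},\qquad \E X_{ij}X_{kl}=\tau\delta_{il}\delta_{jk}.
\end{equation}
By the elliptic law \cite{Girko,SCSS}, the eigenvalues of $A$ spread uniformly over an ellipse with semi-axes $1\pm\tau$. We will see that (\ref{commute}) predicts the same law for the permanental roots, turned through a right angle. This agrees with the known theorems at $\tau=0$ and $\tau=1$.

The present paper shows that the prediction is nevertheless wrong for every $0<\tau<1$. According to Theorem \ref{main}, (\ref{commute}) holds on a double sector around the major axis, and fails on an open set which contains a punctured segment of the minor axis. In consequence (Theorem \ref{roots}), no subsequence of $\mu_n$ converges to the uniform law on the ellipse, or on any other set.

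The reason can be described as follows. Reweight the law of $A$ by $|p_n(z)|^2$. As far as unitarily invariant events are concerned, the new law behaves like that of $A+uv^*+\tau vu^*$, where the lengths of $u,v$ and their scalar product are determined by $z$. For $\tau=0$ this perturbation sits exactly at the threshold of a transition of Baik--Ben Arous--P\'ech\'e type \cite{BBP}. For $\tau>0$ it is above the threshold for certain $z$, and a suitable translate of the matrix acquires an outlying singular value. The second moment is then carried by matrices which are exponentially rare.

The second moment computation is related to Bender's work \cite{Bender} on the eigenvalues at the edge of the same ensemble. There, a geometrically weighted sum of products of Hermite polynomials is turned into a contour integral, in which the degree appears only as an exponent, and is then treated by saddle point analysis. Bender's sum, at a rotated argument, turns out to be the second moment of $p_n$. We use his representation to derive Mehler's formula, which bounds this sum. Contour integrals also serve to estimate two further quantities. One is the size of each irreducible component of the permanent under unitary conjugation. The other is the fourth moment of a Wick ordered permanent, where a rotation of the contours produces the critical angle.

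Several other ideas are borrowed. The generating function for permanents and the duality for their moments are from \cite{Fyodorov}. Averaging over conjugations to improve on a moment bound goes back to Comets \cite{Comets} in the theory of spin glasses. Representation theory has been applied to moments of permanents in \cite{Nezami}, and the decomposition used here is familiar in linear optics \cite{AGKH}. Outliers for Gaussian matrices with matrix coefficients are studied in \cite{BCSV}. Finally, combining a moment estimate with concentration of measure is an argument of Frieze \cite{Frieze}.

\section{Formulation of results}

\subsection{Preliminaries on logarithmic potentials}
From now on $\tau\in(0,1)$ is fixed and $n\geq2$. The letters $c,C$ stand for positive constants which may change from line to line. They may depend on $\tau$ and on points or compact sets that have been fixed, but not on $n$.

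To every $z\in\C$ we attach the coordinate
\begin{equation*}
\zeta=\frac{\re z}{1-\tau}+i\,\frac{\im z}{1+\tau},\qquad\text{so that}\qquad z=\zeta-\tau\overline\zeta .
\end{equation*}
Let $\mathcal E=\{z:|\zeta|<1\}$, and let $\sigma$ be the uniform probability measure on this ellipse. Each $z\notin\mathcal E$ equals $\lambda-\tau/\lambda$ for a unique $\lambda$ with $|\lambda|\geq1$. Define $U$ by
\begin{equation}\label{defU}
2U(z)=\begin{cases}|\zeta|^2-\tau\re\zeta^2-1, & z\in\mathcal E,\\ 2\log|\lambda|-\tau\re\lambda^{-2}, & z\notin\mathcal E.\end{cases}
\end{equation}
In the two cases $2\partial_zU$ equals $\overline\zeta$ and $1/\lambda$, so $U$ is $C^1$. Moreover $\Delta U=2\pi\sigma$ and $U(z)-\log|z|\to0$ at infinity. Hence $U(z)=\int\log|z-a|\,\ud\sigma(a)$, just as $U_n(z)=\int\log|z-a|\,\ud\mu_n(a)$. The next statement, proven in Section \ref{sechermite}, identifies the right hand side of (\ref{commute}) on $\mathcal E$ as $2U(z)$.

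\begin{proposition}\label{secondmoment}
For all $z\in\C$ we have $\E|p_n(z)|^2\leq C\sqrt n\,e^{2nU(z)}$, where $C$ depends only on $\tau$. For $z\in\mathcal E$,
\begin{equation*}
\E|p_n(z)|^2=(1+o(1))\sqrt{\frac{2\pi n}{1-\tau^2}}\;e^{2nU(z)} .
\end{equation*}
\end{proposition}

A \emph{general elliptic matrix} will mean $A'=X'/\sqrt n$ with the following properties. The pairs $(X'_{ij},X'_{ji})$, $i<j$, and the diagonal entries are all independent. The diagonal entries are copies of a fixed square integrable variable. The pairs are copies of a fixed centered vector $(\xi_1,\xi_2)$ with
\begin{equation*}
\E|\xi_1|^2=\E|\xi_2|^2=1,\qquad \E\xi_1\xi_2=\tau,\qquad \E\xi_1^2=\E\xi_2^2=\E\xi_1\overline{\xi_2}=0 .
\end{equation*}

Let $M^{I,J}$ be the matrix $M$ with the rows in $I$ and the columns in $J$ deleted; the empty matrix has permanent $1$. The function
\begin{equation*}
F_\eta(M)=\log\sum_{|I|=|J|}\eta^{2|I|}\left|\per M^{I,J}\right|^2,\qquad \eta>0,
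\end{equation*}
decreases to $F_0(M)=\log|\per M|^2$ as $\eta\downarrow0$. It serves here as Girko's Hermitization does for eigenvalues. The properties we need are proven in the appendix.

\begin{lemma}\label{regular}
The following hold for $0<\eta\leq1$ and $z\in\C$, with constants depending only on $\tau$.
\begin{itemize}
\item[(i)] $\E[F_\eta(z+A)-F_0(z+A)]\leq Cn\eta^{2/3}$.
\item[(ii)] $\Prob\left[|F_\eta(z+A)-\E F_\eta(z+A)|\geq t\right]\leq2e^{-c\eta^2t^2/n}$ for $t>0$.
\item[(iii)] If $A'$ is a general elliptic matrix and $\eta$ is fixed, then
\begin{equation*}
\sup_z\E\left|F_\eta(z+A')-\E F_\eta(z+A)\right|=o(n).
\end{equation*}
\end{itemize}
\end{lemma}

\subsection{The distribution of the roots}
Introduce two disjoint subsets of $\mathcal E$,
\begin{align*}
\Sigma&=\left\{z:\ |\zeta|<1,\ \ \re\zeta^2+\tau|\zeta|^2\leq0\right\},\\
\Omega&=\left\{z:\ |\zeta|^2<\tfrac12,\ \ \re\zeta^2+\tau|\zeta|^2(1-2|\zeta|^2)>0\right\}.
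\end{align*}
The set $\Sigma$ is a double sector around the imaginary axis, and $\sigma(\Sigma)=\pi^{-1}\arccos\tau$. The set $\Omega$ is open and contains all real $z$ with $0<|z|<(1-\tau)/\sqrt2$. Note also that
\begin{equation*}
\int\min(|z|^2,4)\,\ud\sigma(z)=\int|z|^2\,\ud\sigma(z)=\frac{1+\tau^2}{2}.
\end{equation*}

\begin{theorem}\label{roots}\emph{(Failure of the elliptic law)}
Let $A$ be drawn from the ellipse ensemble with $0<\tau<1$.
\begin{itemize}
\item[(i)] For each $\epsilon>0$, the expected number of permanental roots at distance at least $\epsilon$ from $\mathcal E$ is $\mathcal O(\log n)$.
\item[(ii)] If $\phi$ is continuous with compact support in the interior of $\Sigma$, then $\int\phi\,\ud\mu_n\to\int\phi\,\ud\sigma$ in probability.
\item[(iii)] There is a $c>0$ such that, for all large $n$,
\begin{equation*}
\Prob\left[\int\min(|z|^2,4)\,\ud\mu_n(z)\leq\frac{1+\tau^2}{2}-c\right]\geq1-e^{-cn}.
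\end{equation*}
\end{itemize}
For a general elliptic matrix, \emph{(i)} holds with $o(n)$ in place of $\mathcal O(\log n)$, and the probability in \emph{(iii)} tends to one.
\end{theorem}

\begin{remark}
In the Gaussian case, let $\mu$ be a possibly random limit in distribution of a subsequence of $\mu_n$. By (i) it is carried by $\overline{\mathcal E}$, and by (ii) it has the density of $\sigma$ inside $\Sigma$. If it were the uniform law on some set, it would therefore equal $\sigma$. By (iii) this has probability zero.
\end{remark}

\subsection{The size of the permanental polynomial}
Theorem \ref{roots} is deduced from the following main result.

\begin{theorem}\label{main}
Let $A$ be drawn from the ellipse ensemble with $0<\tau<1$.
\begin{itemize}
\item[(i)] Let $z_0\in\Omega$. There are a disc $\mathcal D\subset\Omega$ centered at $z_0$, a number $\gamma>0$ and events $\mathcal G_n$ such that, for all large $n$ and all $z\in\mathcal D$,
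\begin{equation*}
\Prob[\mathcal G_n]\geq1-e^{-\gamma n},\qquad \E\left[|p_n(z)|^2\one_{\mathcal G_n}\right]\leq e^{2n(U(z)-\gamma)} .
\end{equation*}
In particular $U_n(z)\leq U(z)-\gamma/2$ with probability at least $1-2e^{-\gamma n}$.
\item[(ii)] Uniformly for $z$ in compact subsets of $\Sigma$,
\begin{equation*}
\E|U_n(z)-U(z)|=\mathcal O\left((n^{-1}\log n)^{1/5}\right).
\end{equation*}
\end{itemize}
\end{theorem}

\begin{remark}
The opening angle of $\Sigma$ cannot be increased. Consider the ray $\zeta=re^{i\vartheta}$. If $\cos2\vartheta\leq-\tau$, then (\ref{commute}) holds for all $r<1$. If $\cos2\vartheta>-\tau$, it fails for all small $r>0$.
\end{remark}

\begin{remark}
We do not identify the limit of $\mu_n$ on $\mathcal E\setminus\Sigma$, nor prove that it exists there. The validity of (\ref{commute}) on $\mathcal E\setminus(\Sigma\cup\Omega)$ is also left open.
\end{remark}

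\section{Proof of Theorem \ref{roots}}

In this section Proposition \ref{secondmoment}, Lemma \ref{regular} and Theorem \ref{main} are taken for granted.

\begin{proof}[Proof of Theorem \ref{roots}]
Jensen's inequality and Proposition \ref{secondmoment} give, uniformly in $z\in\C$,
\begin{equation}\label{pospart}
\E\left(U_n(z)-U(z)\right)_+\leq\frac1{2n}\log\left(1+\E e^{2n(U_n(z)-U(z))}\right)\leq\frac{C\log n}{n}.
\end{equation}
Let $g(a)$ be the mean of $\log|\lambda-\tau/\lambda-a|$ over the circle $|\lambda|=1$. By Jensen's formula, $g(a)$ is the sum of $\log_+|\lambda|$ over the roots of $\lambda^2-a\lambda-\tau$. So $g\geq0$, and $g$ is bounded away from zero at distance at least $\epsilon$ from $\mathcal E$. By (\ref{defU}), $U(\lambda-\tau/\lambda)$ has mean zero on the circle. Hence
\begin{equation}\label{green}
\int g\,\ud\mu_n=\frac1{2\pi}\int_0^{2\pi}(U_n-U)(e^{i\vartheta}-\tau e^{-i\vartheta})\,\ud\vartheta,
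\end{equation}
and (i) follows from (\ref{pospart}).

For smooth $\phi$ we have $\int\phi\,\ud(\mu_n-\sigma)=(2\pi)^{-1}\int(U_n-U)\Delta\phi\,\ud^2z$. Thus (ii) follows from Theorem \ref{main} (ii) and uniform approximation.

The mean of $\log|z-a|$ over $|z|<2$ equals $\log2-\frac12+\frac18|a|^2$ if $|a|\leq2$, and $\log|a|$ otherwise. Therefore
\begin{equation}\label{inertia}
\int\min(|a|^2,4)\,\ud\mu_n(a)-\frac{1+\tau^2}{2}\leq\frac{2}{\pi}\int_{|z|<2}(U_n-U)\,\ud^2z .
\end{equation}
Take $\mathcal D,\gamma,\mathcal G_n$ from Theorem \ref{main} (i) for some $z_0\in\Omega$, and put $\tilde U=U-\gamma\one_{\mathcal D}$. Then
\begin{equation}\label{tildeU}
\E\left[e^{2n(U_n(z)-\tilde U(z))}\one_{\mathcal G_n}\right]\leq C\sqrt n\qquad\text{for all }z .
\end{equation}
By Jensen's inequality, the same bound holds when $U_n(z)-\tilde U(z)$ is replaced by its mean over $|z|<2$. Markov's inequality now shows that $\int_{|z|<2}(U_n-\tilde U)\,\ud^2z\leq\gamma|\mathcal D|/2$, except on an event of exponentially small probability. When this holds, the right hand side of (\ref{inertia}) is at most $-\gamma|\mathcal D|/\pi$. This proves (iii).

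Finally, let $U_n'$ be the potential belonging to a general elliptic matrix $A'$. The matrix $-A'$ is of the same type, $-A$ has the law of $A$, and $2nU_n'(z)\leq F_\eta(z-A')$. Lemma \ref{regular} (i) and (iii) give
\begin{equation*}
\sup_z\E\left(U_n'(z)-\E U_n(z)\right)_+\leq C\eta^{2/3}+o(1)
\end{equation*}
for every $\eta$. Using (\ref{tildeU}) on $\mathcal G_n$ and (\ref{pospart}) on its complement, we get $\E U_n\leq\tilde U+o(1)$ uniformly. Hence $\sup_z\E(U_n'(z)-\tilde U(z))_+\to0$. The last assertions of the theorem now follow from (\ref{green}) and (\ref{inertia}), which are valid for any monic polynomial of degree $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Section \ref{sechermite} treats the second moment. In Section \ref{secaverage} the permanent is split into irreducible components, and those of low degree are shown to be negligible. The remaining ones are compared in Section \ref{secsaddle} with the components of $(u^*Mv)^n$. Section \ref{secoutlier} constructs the events $\mathcal G_n$, and part (i) is proven in Section \ref{secproofi}. Sections \ref{secfourth} and \ref{secproofii} are devoted to part (ii).

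Since $-A$ has the law of $A$, we work with $p_n(z)=\per(z+A)$. Thus
\begin{equation*}
p_n(z)=n^{-n/2}\per(w+X),\qquad w=\sqrt n\,z .
\end{equation*}
We write $x\cdot y=\sum_ix_iy_i$ and $(a)_m=a(a-1)\cdots(a-m+1)$. The norm of a matrix is the operator norm.

\subsection{Integral formula for the second moment}\label{sechermite}
Define rescaled Hermite polynomials $P_m$ by $\sum_mP_m(w)s^m/m!=e^{ws+\tau s^2/2}$. As in \cite[Lemma 4.1]{Bender}, we use one representation on a circle and one on a line,
\begin{equation}\label{tworeps}
\frac{P_m(w)}{m!}=\frac1{2\pi i}\oint\frac{e^{ws+\tau s^2/2}}{s^{m+1}}\,\ud s,\qquad
\overline{P_m(w)}=\int_{\mathbb R}(\overline w+\sqrt\tau y)^m\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,\ud y .
\end{equation}

\begin{lemma}\label{hermite}
For $w=\sqrt n\,z$ and all $z\in\C$,
\begin{equation}\label{hermitebound}
\sum_{m=0}^n\frac{|P_m(w)|^2}{m!}\leq\frac{e^{n(2U(z)+1)}}{\sqrt{1-\tau^2}} .
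\end{equation}
For $z\in\mathcal E$, the sum over all $m\geq0$ equals the right hand side. If $\alpha_0<\alpha\leq1$ are fixed, then uniformly for $|\zeta|^2\leq\alpha_0$,
\begin{equation}\label{hermitetail}
\sum_{m\geq\alpha n}\frac{|P_m(w)|^2}{m!}\leq Ce^{-cn}e^{n(2U(z)+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\theta<1/\tau$. Multiplying the formulas (\ref{tworeps}) and summing the geometric series gives
\begin{equation*}
\sum_{m\geq0}\theta^m\frac{|P_m(w)|^2}{m!}=\frac1{(2\pi)^{3/2}i}\int_{\mathbb R}\oint\frac{e^{ws+\tau s^2/2-y^2/2}}{s-\theta(\overline w+\sqrt\tau y)}\,\ud s\,\ud y,
\end{equation*}
where for each $y$ the circle encloses the pole. The sum may be moved inside the $y$-integral because $|P_m(w)|\leq P_m(|w|)$ and $\theta\tau<1$. Taking the residue leaves a Gaussian integral, and we arrive at Mehler's formula (compare \cite{ADM}):
\begin{equation*}
\sum_{m\geq0}\theta^m\frac{|P_m(w)|^2}{m!}=\frac{e^{n\Phi(\theta)}}{\sqrt{1-\theta^2\tau^2}},\qquad
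\Phi(\theta)=\frac{\theta(\re z)^2}{1-\theta\tau}+\frac{\theta(\im z)^2}{1+\theta\tau}.
\end{equation*}
For $z\in\mathcal E$ we have $\Phi(1)=2U(z)+1$ and $\Phi'(1)=|\zeta|^2$. This gives the full sum. It also gives (\ref{hermitetail}), on inserting the factor $\theta^{m-\alpha n}\geq1$ with $\theta$ slightly larger than $1$.

For $z\notin\mathcal E$ take $\theta=|\lambda|^{-2}$. Then $z=\lambda-\theta\tau\overline\lambda$, so $\Phi(\theta)=1-\tau\re\lambda^{-2}$. Inserting $\theta^{m-n}\geq1$ for $m\leq n$ gives (\ref{hermitebound}).
\end{proof}

For a power series in several vectors of variables, let $[\![\,\cdot\,]\!]$ denote the coefficient of the product of all the variables. With $\nu=\sqrt n\,\zeta$, put
\begin{equation*}
f=\per(w+X)=\left[\!\left[e^{w\,s\cdot t+s\cdot Xt}\right]\!\right],\qquad
\tilde f=\left[\!\left[e^{\nu\,s\cdot t+s\cdot Xt-\tau(s\cdot t)^2/2}\right]\!\right].
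\end{equation*}
The Wick ordered permanent $\tilde f$ will be needed for part (ii). By (\ref{cov}),
\begin{equation}\label{wick}
\begin{split}
\E(s\cdot Xt)(s'\cdot X^*t')&=(s\cdot t')(s'\cdot t),\\
\E(s\cdot Xt)(s'\cdot Xt')&=\tau(s\cdot t')(s'\cdot t).
\end{split}
\end{equation}

\begin{lemma}\label{twocopies}
We have
\begin{equation*}
\E|f|^2=n!\sum_{m=0}^n\frac{|P_m(w)|^2}{m!},\quad
\E f\overline{\tilde f}=n!\sum_{m=0}^n\frac{P_m(w)\overline\nu^m}{m!},\quad
\E|\tilde f|^2=n!\sum_{m=0}^n\frac{|\nu|^{2m}}{m!}.
\end{equation*}
\end{lemma}

\begin{proof}
Conjugating $f$ or $\tilde f$ amounts to replacing $w,\nu,X$ by $\overline w,\overline\nu,X^*$. So by (\ref{wick}),
\begin{equation*}
\E f\overline{\tilde f}=\left[\!\left[e^{w\,s\cdot t+\tau(s\cdot t)^2/2}\;e^{\overline\nu\,s'\cdot t'}\;e^{(s\cdot t')(s'\cdot t)}\right]\!\right].
\end{equation*}
The first two factors supply monomials $\prod_{i\in I}s_it_i$ and $\prod_{i\in I'}s'_it'_i$. The third can supply the remaining variables only if $I=I'$. For $|I|=m$ the three coefficients are $P_m(w)$, $\overline\nu^m$ and $(n-m)!$. Summing over $I$ gives the middle formula, and the other two are obtained in the same way.
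\end{proof}

Proposition \ref{secondmoment} follows from these two lemmas and Stirling's formula.

\subsection{Averaging over unitary conjugations}\label{secaverage}
Let $\mathcal P_k$ be the space of polynomials in $x,y\in\C^n$ which are homogeneous of degree $k$ in $x$ and of degree $k$ in $y$. Give it the scalar product for which monomials are orthogonal and $\|x^\alpha y^\beta\|^2=\alpha!\beta!$. Let $R$ be multiplication by $x\cdot y$. Its adjoint is $L=\sum_i\partial_{x_i}\partial_{y_i}$, and $LR-RL=n+2k$ on $\mathcal P_k$. Write $\mathcal H_j$ for the kernel of $L$ in $\mathcal P_j$. By induction, $\mathcal P_k$ is the orthogonal sum of the spaces $R^{k-j}\mathcal H_j$, $0\leq j\leq k$, and
\begin{equation}\label{lowering}
LR^rh=r(n+2j+r-1)R^{r-1}h,\qquad h\in\mathcal H_j .
\end{equation}
Let $\Pi_j$ be the orthogonal projection of $\mathcal P_n$ onto $R^{n-j}\mathcal H_j$.

A unitary matrix $V$ acts by $T^V(x,y)=T(Vx,\overline Vy)$. This action is unitary and commutes with $R$ and $L$. Setting $y=\overline x$ identifies $\mathcal H_j$ with the harmonic polynomials of bidegree $(j,j)$. For $n\geq2$ these are irreducible and pairwise inequivalent representations of the unitary group \cite[Section 12.2]{Rudin}.

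For an $n\times n$ matrix $M$, define a linear functional on $\mathcal P_n$ by
\begin{equation*}
\Lambda_M(T)=\frac1{n!}\Big(\sum_{i,j}M_{ij}\partial_{x_i}\partial_{y_j}\Big)^nT .
\end{equation*}
The chain rule gives $\Lambda_{VMV^*}(T)=\Lambda_M(T^V)$. By the Schur orthogonality relations there are numbers $\Gamma_j(M)\geq0$, not depending on $T$, such that
\begin{equation}\label{schur}
\int\left|\Lambda_{VMV^*}(T)\right|^2\ud V=\sum_{j=0}^n\|\Pi_jT\|^2\,\Gamma_j(M),
\end{equation}
where $\ud V$ is the normalized Haar measure. We will apply this to
\begin{equation*}
T_{\per}=\prod_{i=1}^nx_iy_i\qquad\text{and}\qquad T_{u,v}=\frac{(\overline u\cdot x)^n(v\cdot y)^n}{n!},\quad u,v\in\C^n ,
\end{equation*}
for which $\Lambda_M(T_{\per})=\per M$ and $\Lambda_M(T_{u,v})=(u^*Mv)^n$. Differentiation shows that $L^mT_{\per}=m!\sum_{|I|=n-m}\prod_{i\in I}x_iy_i$ and
\begin{equation}\label{LT}
L^mT_{u,v}=\frac{(n)_m^2}{n!}(u^*v)^m(\overline u\cdot x)^{n-m}(v\cdot y)^{n-m}.
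\end{equation}
Consequently
\begin{equation}\label{Lnorms}
\|L^mT_{\per}\|^2=m!\,(n)_m,\qquad \|L^mT_{u,v}\|^2=(n)_m^2|u^*v|^{2m}(|u||v|)^{2(n-m)} .
\end{equation}

\begin{lemma}\label{annealed}
For every $T\in\mathcal P_n$,
\begin{equation*}
\E|\Lambda_{w+X}(T)|^2=\sum_{m=0}^n\frac{(n-m)!}{m!^2}\,|P_m(w)|^2\,\|L^mT\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The $T_{u,v}$ span $\mathcal P_n$, so it is enough to verify the polarized identity for $T_{u,v}$ and $T_{u',v'}$. Put $a=u^*v$, $a'=u'^*v'$ and $b=(u^*u')(v'^*v)$. The joint moment generating function of $u^*(w+X)v$ and $\overline{u'^*(w+X)v'}$ is, by (\ref{cov}),
\begin{equation*}
e^{was+\tau(as)^2/2}\;e^{\overline{wa'}t+\tau(\overline{a'}t)^2/2}\;e^{bst}.
\end{equation*}
Their mixed moment of order $(n,n)$ is therefore
\begin{equation*}
n!^2\sum_{m=0}^n\frac{|P_m(w)|^2(a\overline{a'})^mb^{n-m}}{m!^2(n-m)!}.
\end{equation*}
By (\ref{LT}), the scalar product of $L^mT_{u,v}$ and $L^mT_{u',v'}$ is $(n)_m^2(a\overline{a'})^mb^{n-m}$. So the two sides agree.
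\end{proof}

Let $a_0=(\sqrt3-1)/2$, the positive solution of $a(1+a)=1/2$. Split
\begin{equation*}
T_{\per}=T_-+T_+,\qquad T_-=\sum_{j<a_0n}\Pi_jT_{\per}.
\end{equation*}

\begin{lemma}\label{low}
Fix $\alpha_0<1/2$. Uniformly for $|\zeta|^2\leq\alpha_0$,
\begin{equation*}
\E|\Lambda_{z+A}(T_-)|^2\leq Ce^{-cn}e^{2nU(z)} .
\end{equation*}
\end{lemma}

\begin{proof}
Put $r_m=\|L^mT_-\|^2/\|L^mT_{\per}\|^2$. Since $L^mT_-$ and $L^mT_+$ are orthogonal, $r_m\leq1$. By Lemma \ref{annealed} and (\ref{Lnorms}),
\begin{equation}\label{lowsum}
\E|\Lambda_{z+A}(T_-)|^2=\frac{n!}{n^n}\sum_{m=0}^nr_m\frac{|P_m(w)|^2}{m!}.
\end{equation}
Choose $\alpha_0<\alpha<\alpha_1<1/2$, let $m\leq\alpha_1n$ and put $k=n-m$. By (\ref{lowering}), $L$ multiplies squared norms on $R^{k-j}\mathcal H_j$ by $(k-j)(n+k+j-1)$. By (\ref{Lnorms}), it multiplies $\|L^mT_{\per}\|^2$ by $k(n-k+1)\leq n^2$. For $j<a_0n$ and large $n$, the first factor exceeds the second by
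\begin{equation*}
2k(k-1)-j(n+j-1)\geq\left(2(1-\alpha_1)^2-\tfrac12\right)n^2-2n\geq cn^2 .
\end{equation*}
Hence $r_{m+1}\geq(1+c)r_m$ for $m\leq\alpha_1n$, and so $r_m\leq Ce^{-cn}$ for $m\leq\alpha n$. Now estimate the terms $m\leq\alpha n$ of (\ref{lowsum}) by (\ref{hermitebound}), and the others by (\ref{hermitetail}).
\end{proof}

\subsection{The saddle point argument}\label{secsaddle}
For $\omega\in\C$ with $|\omega|^2\leq1/2$, put $\kappa=\sqrt{1-|\omega|^2}$ and
\begin{equation*}
u_\omega=\sqrt\kappa\,e_1,\qquad v_\omega=\kappa^{-1/2}\left(\overline\omega\,e_1+\sqrt{1-2|\omega|^2}\,e_2\right),\qquad T_\omega=T_{u_\omega,v_\omega},
\end{equation*}
where $e_1,e_2$ are the first two coordinate vectors. Then
\begin{equation}\label{gram}
|u_\omega|^2=|v_\omega|^2=\kappa,\qquad u_\omega^*v_\omega=\overline\omega .
\end{equation}

\begin{lemma}\label{high}
For each $j$ with $a_0n\leq j\leq n$ there is an $\omega_j\in[0,1/\sqrt2]$ such that
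\begin{equation*}
\|\Pi_jT_{\per}\|^2\leq Cn^{3/2}\|\Pi_jT_{\omega_j}\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The orthogonal projection of $\mathcal P_j$ onto $\mathcal H_j$ is
\begin{equation*}
\sum_{m=0}^j\frac{(-1)^mR^mL^m}{m!\,(n+2j-2)_m}.
\end{equation*}
Indeed, by (\ref{lowering}), $R^mL^m$ acts on $R^r\mathcal H_{j-r}$ as the scalar $(r)_m(n+2j-r-1)_m$, and the resulting sum vanishes for $r\geq1$ by the Chu--Vandermonde identity. Furthermore, $L^{n-j}$ maps $R^{n-j}\mathcal H_j$ onto $\mathcal H_j$ as a positive multiple of an isometry, and it maps the other summands of $\mathcal P_n$ into the orthogonal complement of $\mathcal H_j$. So for some $d_{n,j}>0$ and all $T\in\mathcal P_n$,
\begin{equation}\label{alternating}
d_{n,j}\|\Pi_jT\|^2=\sum_{m=0}^j\frac{(-1)^m\|L^{n-j+m}T\|^2}{m!\,(n+2j-2)_m}.
\end{equation}

We convert these alternating sums into contour integrals. Put $q=|\omega|^2/\kappa^2$, which ranges over $[0,1]$. By (\ref{Lnorms}),
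\begin{align*}
\|L^{n-j+m}T_{\per}\|^2&=\frac{n!(n-j)!}{j!}\,m!\binom{n-j+m}{m}(j)_m,\\
\|L^{n-j+m}T_\omega\|^2&=\frac{n!^2}{j!^2}\,\frac{q^{n-j}}{(1+q)^n}\,m!\binom jm q^m(j)_m .
\end{align*}
Also, $(j)_m/(n+2j-2)_m$ is the ratio of the coefficients of $s^{j-m}$ and $s^j$ in $(1-s)^{-(n+j-1)}$. It follows that, up to a common positive factor, $\|\Pi_jT_{\per}\|^2$ and $\|\Pi_jT_\omega\|^2$ are equal to
\begin{equation}\label{twoweights}
I_1\qquad\text{and}\qquad\binom nj\frac{q^{n-j}}{(1+q)^n}\,I_2
\end{equation}
respectively, where
\begin{equation*}
I_1=\frac1{2\pi i}\oint\frac{(1+s)^{-(n-j+1)}}{(1-s)^{n+j-1}}\frac{\ud s}{s^{j+1}},\qquad
I_2=\frac1{2\pi i}\oint\frac{(1-qs)^j}{(1-s)^{n+j-1}}\frac{\ud s}{s^{j+1}},
\end{equation*}
and the contour is a circle $|s|=t<1$.

Now choose $q$ so that the two integrals have the same saddle point. With $a=j/n\in[a_0,1]$, let $t>0$ and $q$ be given by
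\begin{equation}\label{saddle}
\frac{(1+a)t}{1-t}-\frac{(1-a)t}{1+t}=a,\qquad q=\frac{1-a}{a+t}.
\end{equation}
The first equation says that $a=2t^2/(1-2t-t^2)$. As $a$ increases from $a_0$ to $1$, $t$ increases from $2-\sqrt3$ to $1/3$, and $q$ decreases from $1$ to $0$. We may therefore set $\omega_j=\sqrt{q/(1+q)}$. Observe that
\begin{equation}\label{relations}
\frac{q(1+t)}{1+q}=1-a,\qquad\frac{1-qt}{1+q}=a .
\end{equation}

The first fraction in $I_1$ equals $(1-s^2)^{-(n-j+1)}(1-s)^{-(2j-2)}$, which has non-negative Taylor coefficients. Hence
\begin{equation}\label{I1}
I_1\leq t^{-j}(1+t)^{-(n-j)}(1-t)^{-(n+j-1)} .
\end{equation}
Since $q\leq1$, the function $(1-qs)/(1-s)$ also has non-negative coefficients. Thus
\begin{equation}\label{I2}
I_2=t^{-j}(1-qt)^j(1-t)^{-(n+j-1)}\,\Prob[S_1+S_2=j],
\end{equation}
for the following independent variables. The variable $S_1$ is a sum of $j$ iid terms with generating function proportional to $(1-qts)/(1-ts)$, and $S_2$ is a sum of $n-1$ iid geometric variables with ratio $t$. By (\ref{saddle}) and (\ref{relations}),
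\begin{equation*}
\E(S_1+S_2)=\frac{(n+j-1)t}{1-t}-\frac{jqt}{1-qt}=j-\frac t{1-t}.
\end{equation*}
By Chebyshev's inequality, $S_1$ is within $C\sqrt n$ of its mean with probability at least $1/2$. By Stirling's formula, $S_2$ takes each non-negative integer value within $C\sqrt n+1$ of its mean with probability at least $c/\sqrt n$. Both bounds are uniform in $j$, because $1/4\leq t\leq1/3$. So the probability in (\ref{I2}) is at least $c/\sqrt n$ for large $n$, and it is positive for every $n$.

By (\ref{relations})--(\ref{I2}), the ratio of the two numbers in (\ref{twoweights}) is at most
\begin{equation*}
C\sqrt n\left(\binom nja^j(1-a)^{n-j}\right)^{-1}\leq C\sqrt n\,(n+1).\qedhere
\end{equation*}
\end{proof}

\begin{remark}
By (\ref{schur}), (\ref{Lnorms}) and (\ref{alternating}), the average of $|u_\omega^*VMV^*v_\omega|^{2n}$ over $V$ is a polynomial $Q_M$ in $|\omega|^2$. A beta integral in (\ref{Lnorms}) then gives the exact formula
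\begin{equation*}
\int|\per(VMV^*)|^2\,\ud V=(n+1)\int_0^1Q_M(s)\,\ud s .
\end{equation*}
Vectors satisfying (\ref{gram}) exist only for $|\omega|^2\leq1/2$. This is the source of the condition $|\zeta|^2<1/2$ in the definition of $\Omega$.
\end{remark}

\subsection{Estimates on a perturbation of rank two}\label{secoutlier}
We use two facts from free probability, both of which can be found in \cite{HT} (Theorem A and Section 5). Let $\mathsf s_1,\mathsf s_2$ be free standard semicircular elements, and let $\operatorname{tr}$ be the trace on their algebra.

First, for any non-commutative polynomial, the norm and the normalized trace of its value at $(H_1,H_2)$ converge in probability to those of its value at $(\mathsf s_1,\mathsf s_2)$.

Second, let $a_1,a_2,B$ be Hermitian matrices, and put $\mathsf x=\sum_ka_k\otimes\mathsf s_k$ and $\mathcal S(Y)=\sum_ka_kYa_k$. If $B\otimes1-\mathsf x$ is positive and invertible, then
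\begin{equation}\label{dyson}
N(B)=(\mathrm{id}\otimes\operatorname{tr})(B\otimes1-\mathsf x)^{-1}\quad\text{satisfies}\quad N(B)^{-1}+\mathcal S(N(B))=B .
\end{equation}
(The equation is usually stated for $\im B>0$, and extends to such $B$ by continuity.)

Put $K_\omega=u_\omega v_\omega^*+\tau v_\omega u_\omega^*$.

\begin{lemma}\label{outlier}
Let $z\in\Omega$ be fixed, with coordinate $\zeta$. There are $b\in\C$ and $r,\epsilon,c>0$, with $(|\zeta|+\epsilon)^2<1/2$, such that for all large $n$ and all $|\omega-\zeta|\leq\epsilon$,
\begin{equation*}
\Prob\left[\|A-b\|>r\right]\leq e^{-cn},\qquad\Prob\left[\|A+K_\omega-b\|\leq r\right]\leq e^{-cn}.
\end{equation*}
\end{lemma}

\begin{proof}
For an $n\times n$ matrix $M$ write $\widehat M=\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$, acting on $\C^2\otimes\C^n$. By (\ref{defA}), $\widehat A=a_1\otimes H_1+a_2\otimes H_2$ with
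\begin{equation*}
a_1=\sqrt{\tfrac{1+\tau}2}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
a_2=\sqrt{\tfrac{1-\tau}2}\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad
\mathcal S(Y)=\begin{pmatrix}Y_{22}&\tau Y_{21}\\\tau Y_{12}&Y_{11}\end{pmatrix}.
\end{equation*}
Let $\kappa=\sqrt{1-|\zeta|^2}>|\zeta|$, and define $\rho$ and $b$ by
\begin{equation*}
G=\begin{pmatrix}\kappa&\zeta\\\overline\zeta&\kappa\end{pmatrix}>0,\qquad
B=G^{-1}+\mathcal S(G)=\begin{pmatrix}\rho&b\\\overline b&\rho\end{pmatrix}.
\end{equation*}
The smallest eigenvalue of $B\otimes1-\widehat M$ is $\rho-\|M-b\|$.

\emph{Step 1: the unperturbed matrix.}
For $W=\left(\begin{smallmatrix}1&h\\\overline h&1\end{smallmatrix}\right)$, the matrix $GWG$ has both diagonal entries equal to $1+2\kappa\re(\overline\zeta h)$, and its upper right entry is $2\kappa\zeta+\kappa^2h+\zeta^2\overline h$. Choose
\begin{equation*}
h=\frac{2\tau\kappa\left(\overline\zeta+\tau(1-2|\zeta|^2)\zeta\right)}{|1-\tau\zeta^2|^2-\tau^2\kappa^4}.
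\end{equation*}
The denominator is positive because $\tau<1$, and $h$ solves $h=\tau(2\kappa\overline\zeta+\kappa^2\overline h+\overline\zeta^2h)$. Therefore
\begin{equation}\label{unstable}
\mathcal S(GWG)=W+\beta,\qquad\Tr GWG=2(1+\beta),
\end{equation}
where
\begin{equation*}
\beta=2\kappa\re(\overline\zeta h)=\frac{4\tau\kappa^2\left(\re\zeta^2+\tau|\zeta|^2(1-2|\zeta|^2)\right)}{|1-\tau\zeta^2|^2-\tau^2\kappa^4}.
\end{equation*}
Since $z\in\Omega$ and $\tau>0$, we have $\beta>0$. For $Z=G-tGWG$, (\ref{unstable}) gives $Z^{-1}+\mathcal S(Z)=B-t\beta+\mathcal O(t^2)$. Taking $t>0$ small, we obtain $Z>0$ and $\delta>0$ with $Z^{-1}+\mathcal S(Z)\leq B-4\delta$.

Next we use Lehner's inequality \cite{Lehner}, namely $\mathsf x\leq(Z^{-1}+\mathcal S(Z))\otimes1$ for every $Z>0$. To see it, realize $\mathsf s_k=\ell_k+\ell_k^*$ with $\ell_k^*\ell_l=\delta_{kl}$, and expand $D^*D\geq0$ for $D=Z^{-1/2}\otimes1-\sum_kZ^{1/2}a_k\otimes\ell_k$. It follows that $B\otimes1-\mathsf x\geq4\delta$. By the convergence of norms,
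\begin{equation}\label{null}
\|A-b\|\leq\rho-4\delta+o(1)\quad\text{in probability.}
\end{equation}

\emph{Step 2: the matrix $N=N(B)$ differs from $G$.}
Differentiating (\ref{dyson}) at $B+s$ with respect to the real parameter $s$ gives
\begin{equation*}
N^{-1}N_1N^{-1}-\mathcal S(N_1)=1,\qquad N_1=(\mathrm{id}\otimes\operatorname{tr})(B\otimes1-\mathsf x)^{-2}>0 .
\end{equation*}
Suppose that $N=G$. Multiply by $GWG$ and take the trace. As $\mathcal S$ is symmetric for the trace pairing, (\ref{unstable}) yields $-\beta\Tr N_1=2(1+\beta)$, which is impossible. Hence $Y_0=N^{-1}-G^{-1}\neq0$. By (\ref{dyson}) and the definition of $B$,
\begin{equation}\label{fixedpoint}
\mathcal S(NY_0G)=\mathcal S(G-N)=Y_0 .
\end{equation}

\emph{Step 3: the perturbed matrix.}
Let $\varphi=(u_\zeta,v_\zeta)\in\C^2\otimes\C^n$, and put $\varphi_Y=(Y\otimes1)\varphi$ for a $2\times2$ matrix $Y$. A direct computation from (\ref{gram}) gives
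\begin{equation}\label{spikeaction}
\widehat K_\zeta\,\varphi_Y=\varphi_{\mathcal S(YG)},\qquad|\varphi_Y|^2=\Tr(Y^*YG).
\end{equation}
By (\ref{null}), with probability tending to one the spectrum of $B\otimes1-\widehat A$ lies in $[\delta,2\rho]$. On this event let $\mathcal R$ be its inverse. Approximating $1/x$ by polynomials on $[\delta,2\rho]$, we see that the normalized traces of the four $n\times n$ blocks of $\mathcal R$ converge in probability to the entries of $N$.

The law of $A$ is invariant under unitary conjugation. For a Haar unitary $V$ and a fixed matrix $M$, each entry of $VMV^*-n^{-1}\Tr M$ has mean square at most $C\|M\|^2/n$. Hence the compression of $\mathcal R$ to $\C^2\otimes\operatorname{span}(e_1,e_2)$ converges in probability to $N\otimes1$. The matrix $\widehat K_\zeta$ vanishes on the orthogonal complement of this subspace. For $\chi=\mathcal R\varphi_{Y_0}$, (\ref{fixedpoint}) and (\ref{spikeaction}) therefore give
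\begin{equation*}
(B\otimes1-\widehat A-\widehat K_\zeta)\chi=\varphi_{Y_0}-\widehat K_\zeta\,\varphi_{NY_0}+o(1)=o(1),
\end{equation*}
while $|\chi|\geq|\varphi_{Y_0}|/(2\rho)\geq c$. Thus
\begin{equation}\label{planted}
\|A+K_\zeta-b\|\geq\rho-o(1)\quad\text{in probability.}
\end{equation}

Put $r=\rho-3\delta$. Choose $\epsilon$ so small that $(|\zeta|+\epsilon)^2<1/2$ and $\|K_\omega-K_\zeta\|\leq\delta$ for $|\omega-\zeta|\leq\epsilon$; this choice does not depend on $n$. The norms in (\ref{null}) and (\ref{planted}) are $Cn^{-1/2}$-Lipschitz functions of a standard Gaussian vector. So each differs from its median by more than $\delta/2$ with exponentially small probability, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (i)}\label{secproofi}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\zeta_0$ be the coordinate of $z_0$. Apply Lemma \ref{outlier} at $z_0$ and set $\mathcal G_n=\{\|A-b\|\leq r\}$. Let $\mathcal D\subset\Omega$ be a disc around $z_0$ on which $|\zeta-\zeta_0|\leq\epsilon/2$, and let $z\in\mathcal D$.

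Both $\mathcal G_n$ and the law of $A$ are invariant under unitary conjugation. Using (\ref{schur}), then Lemma \ref{high}, and then (\ref{schur}) again, we find
\begin{align}
\E\left[|\Lambda_{z+A}(T_+)|^2\one_{\mathcal G_n}\right]&=\sum_{j\geq a_0n}\|\Pi_jT_{\per}\|^2\,\E\left[\Gamma_j(z+A)\one_{\mathcal G_n}\right]\nonumber\\
&\leq Cn^{5/2}\sup_{|\omega|^2\leq1/2}\E\left[|y_\omega|^{2n}\one_{\mathcal G_n}\right],\label{domination}
\end{align}
where $y_\omega=u_\omega^*(z+A)v_\omega$. For any $y\in\C$,
\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}e^{2n\re(e^{i\vartheta}y)}\,\ud\vartheta=\sum_{k\geq0}\frac{|ny|^{2k}}{k!^2}\geq\frac{c}{n}\,e^{2n}|y|^{2n}.
\end{equation*}
The pair $(u_\omega,e^{i\vartheta}v_\omega)$ is the image of $(u_{\omega'},v_{\omega'})$, $\omega'=e^{-i\vartheta}\omega$, under a unitary matrix. Hence (\ref{domination}) is at most
\begin{equation}\label{tilted}
Cn^{7/2}\sup_{|\omega|^2\leq1/2}\E\left[e^{2n(\re y_\omega-1)}\one_{\mathcal G_n}\right].
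\end{equation}

By (\ref{cov}) and (\ref{gram}), the Gaussian variable $2n\re y_\omega$ has mean $2n\re(z\overline\omega)$ and variance $2n(1-|\omega|^2+\tau\re\omega^2)$. Its covariance with the matrix $A$ is $K_\omega$. Weighting a Gaussian law by the exponential of a linear form shifts it by this covariance. So the expectation in (\ref{tilted}) equals
\begin{equation*}
\exp\left\{n\left(2\re(z\overline\omega)-|\omega|^2+\tau\re\omega^2-1\right)\right\}\,\Prob\left[\|A+K_\omega-b\|\leq r\right].
\end{equation*}
Since $z=\zeta-\tau\overline\zeta$, the quadratic expression in the exponent is
\begin{equation*}
2U(z)-|\omega-\zeta|^2+\tau\re(\omega-\zeta)^2\leq2U(z)-(1-\tau)|\omega-\zeta|^2 .
\end{equation*}
If $|\omega-\zeta_0|\leq\epsilon$, the probability is at most $e^{-cn}$ by Lemma \ref{outlier}. Otherwise $|\omega-\zeta|\geq\epsilon/2$. Thus (\ref{tilted}) is at most $Ce^{-cn}e^{2nU(z)}$, uniformly on $\mathcal D$.

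Lemma \ref{low} gives the same bound for $T_-$. Since $p_n(z)=\Lambda_{z+A}(T_-)+\Lambda_{z+A}(T_+)$, the two inequalities of part (i) hold for a small $\gamma$. The last statement follows from Markov's inequality.
\end{proof}

\subsection{Estimates on the fourth moment}\label{secfourth}

\begin{lemma}\label{fourth}
For $z\in\Sigma$ we have $\E|\tilde f|^4\leq Cn^5\,n!^2e^{2n|\zeta|^2}$.
\end{lemma}

\begin{proof}
Write the four factors of $|\tilde f|^4$ with variables $s^a,t^a$, $1\leq a\leq4$. Put $\nu_1=\nu_2=\nu$ and $\nu_3=\nu_4=\overline\nu$. Put also $\tau_{12}=\tau_{34}=\tau$, and $\tau_{ab}=1$ for the other pairs $a<b$. When the expectation is taken, the terms $\tau(s^a\cdot t^a)^2/2$ cancel, and (\ref{wick}) gives
\begin{equation*}
\E|\tilde f|^4=\Big[\!\Big[\exp\Big\{\sum_a\nu_a\,s^a\cdot t^a+\sum_{a<b}\tau_{ab}(s^a\cdot t^b)(s^b\cdot t^a)\Big\}\Big]\!\Big].
\end{equation*}
Let $g_{ab}$, $a<b$, be independent standard complex Gaussians. Let $Y$ be the $4\times4$ matrix with $Y_{aa}=\nu_a$, $Y_{ab}=\sqrt{\tau_{ab}}\,g_{ab}$ and $Y_{ba}=\sqrt{\tau_{ab}}\,\overline{g_{ab}}$. The exponential above is $\E\exp\{\sum_{a,b}Y_{ab}\,s^a\cdot t^b\}$. Inside this expectation the $n$ coordinates decouple, so
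\begin{equation}\label{duality}
\E|\tilde f|^4=\E(\per Y)^n,\qquad Y=\begin{pmatrix}D&Q\\Q^*&D'\end{pmatrix},
\end{equation}
with $2\times2$ blocks.

Let $S=\Tr Q^*Q$, and let $\check a=3-a$ for $a\in\{1,2\}$. For arbitrary blocks $D,D'$,
\begin{equation*}
\per Y=\per D\,\per D'+\sum_{a,b,k,l}Q_{al}\overline{Q_{bk}}\,D_{\check a\check b}D'_{\check k\check l}+|\per Q|^2 .
\end{equation*}
The sum is a quadratic form in $Q$, whose matrix is a tensor product of norm $\|D\|\|D'\|$. The permanent of a $2\times2$ matrix is bounded by half the sum of the squared moduli of its entries. Therefore
\begin{equation}\label{perbound}
|\per Y|\leq\left(\|D\|\|D'\|+S/2\right)^2 .
\end{equation}

We now rotate the contours for $g_{12}$ and $g_{34}$. If $|\beta|=1$ and $\re\beta^2>0$, then for a standard complex Gaussian $g$ and any polynomial $F$,
\begin{equation*}
\E F(g,\overline g)=\frac{\beta^2}{\pi}\int_\C F(\beta g,\beta\overline g)\,e^{-\beta^2|g|^2}\,\ud^2g,
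\end{equation*}
as one checks on monomials. Take $\beta=i\zeta/|\zeta|$ for $g_{12}$ and $\overline\beta$ for $g_{34}$, with $\beta=1$ if $\zeta=0$. The assumption $z\in\Sigma$ gives $\re\beta^2\geq\tau$. After the rotation,
\begin{equation*}
D=\beta\left(-i|\nu|+\sqrt\tau\begin{pmatrix}0&g_{12}\\\overline{g_{12}}&0\end{pmatrix}\right),\qquad\|D\|^2=|\nu|^2+\tau|g_{12}|^2,
\end{equation*}
and likewise $\|D'\|^2=|\nu|^2+\tau|g_{34}|^2$. By (\ref{perbound}), $|\per Y|\leq y^2$ with
\begin{equation*}
y=|\nu|^2+\tfrac12\left(\tau|g_{12}|^2+\tau|g_{34}|^2+S\right).
\end{equation*}
Insert the bound $y^{2n}\leq(n/e\theta)^{2n}e^{2\theta y}$, with $\theta=n/(n+1)$, in the rotated form of (\ref{duality}). The six Gaussian integrals give
\begin{equation*}
\E|\tilde f|^4\leq\left(\frac n{e\theta}\right)^{2n}\frac{e^{2|\nu|^2}}{(1-\theta)^4(\re\beta^2-\theta\tau)^2}\leq Cn^6\left(\frac ne\right)^{2n}e^{2n|\zeta|^2}.
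\end{equation*}
Stirling's formula finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (ii)}\label{secproofii}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $z$ lie in a fixed compact subset of $\Sigma$. Put
\begin{equation*}
N^2=n!\,e^{n(2U(z)+1)},\qquad\tilde N^2=n!\,e^{n|\zeta|^2}.
\end{equation*}
By Lemmas \ref{hermite}, \ref{twocopies} and \ref{fourth},
\begin{equation*}
\E|f|^2\leq CN^2,\qquad\E|\tilde f|^2\leq\tilde N^2,\qquad\E|\tilde f|^4\leq Cn^5\tilde N^4 .
\end{equation*}
If the sum for $\E f\overline{\tilde f}$ in Lemma \ref{twocopies} is extended to all $m\geq0$, it becomes $n!\,e^{w\overline\nu+\tau\overline\nu^2/2}$. This number has modulus $N\tilde N$. By the Cauchy--Schwarz inequality and (\ref{hermitetail}), the added terms contribute $o(N\tilde N)$. Let $\mathcal B=\{|f|\geq N/4\}$. For large $n$, H\"older's inequality gives
\begin{equation*}
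\tfrac12N\tilde N\leq\E|f\tilde f|\leq\tfrac14N\tilde N+\left(\E|f|^2\right)^{1/2}\left(\E|\tilde f|^4\right)^{1/4}\Prob[\mathcal B]^{1/4}.
\end{equation*}
Hence $\Prob[\mathcal B]\geq cn^{-5}$.

On $\mathcal B$ we have $F_\eta(z+A)\geq\log|p_n(z)|^2\geq2nU(z)-\log16$. In view of Lemma \ref{regular} (ii), this forces
\begin{equation*}
\E F_\eta(z+A)\geq2nU(z)-C\eta^{-1}\sqrt{n\log n}.
\end{equation*}
Choose $\eta=(n^{-1}\log n)^{3/10}$. Lemma \ref{regular} (i) then gives
\begin{equation*}
\E U_n(z)\geq U(z)-C(n^{-1}\log n)^{1/5}.
\end{equation*}
Together with (\ref{pospart}), which rests only on Proposition \ref{secondmoment}, this proves part (ii).
\end{proof}

\appendix
\section{}

Part (i) of Lemma \ref{regular} is a permanental counterpart of the regularization of determinants by Gaussian noise \cite{Sniady}. Part (iii) uses Lindeberg's method in the form of \cite{Chatterjee}.

\begin{proof}[Proof of Lemma \ref{regular}]
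Let $\psi=\psi_M$ be the vector with coordinates $\psi(I,J)=\eta^{|I|}\per M^{I,J}$, so that $F_\eta(M)=\log|\psi|^2$. Define contractions $O_{ij}$ by
\begin{equation*}
(O_{ij}\psi)(I,J)=\one_{\{i\notin I,\,j\notin J\}}\,\psi(I\cup\{i\},J\cup\{j\}).
\end{equation*}
Adding $t$ to the entry $M_{ij}$ replaces $\psi$ by $(1+t\eta^{-1}O_{ij})\psi$. It therefore changes $F_\eta$ by at most $2|t|/\eta$. So $F_\eta$ is $2n/\eta$-Lipschitz for the Hilbert--Schmidt norm, and Gaussian concentration gives (ii).

The same formula shows that all derivatives of $F_\eta$ of order one, two or three in the real and imaginary parts of $(M_{ij},M_{ji})$ are bounded by a constant $C_\eta$, uniformly in $M$ and $n$. Replace the off-diagonal pairs of $A'$ by those of $A$, one at a time. First and second moments agree. By Taylor's formula, each step changes the expectation of $F_\eta$ by at most
\begin{equation*}
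C_\eta n^{-1}\left(\E\min\left(|\xi|^2,n^{-1/2}|\xi|^3\right)+n^{-1/2}\right)=o(n^{-1}),\qquad\xi=(\xi_1,\xi_2).
\end{equation*}
Replacing the diagonal costs $\mathcal O(\sqrt n)$ in total. By the Efron--Stein inequality, $F_\eta(z+A')$ has variance $\mathcal O(n)$. These bounds are uniform in $z$, and (iii) follows.

For (i), write $A=\sqrt\tau\,H+\sqrt{(1-\tau)/n}\,(g_{ij})$, where $H$ is a GUE matrix and the $g_{ij}$ are independent standard complex Gaussians, independent of $H$. Let $M=z+A$, and let $\langle\cdot\rangle$ denote the average over $(I,J)$ with weights $|\psi(I,J)|^2/|\psi|^2$. Then
\begin{equation}\label{etaderivative}
\eta\,\partial_\eta F_\eta(M)=2\langle|I|\rangle=2\sum_ih_i,\qquad h_i=\langle\one_{\{i\in I\}}\rangle .
\end{equation}

Fix $i$. Let $Z_i>0$ be the sum of $|\psi(I,J)|^2$ over the pairs with $i\in I$, and put $\psi_j=O_{ij}\psi/\sqrt{Z_i}$. These vectors do not depend on row $i$ of $M$. The number $m_i=\sum_j|\psi_j|^2$ is the conditional mean of $|I|=|J|$ given $i\in I$. Expanding the minors with $i\notin I$ along row $i$ shows that
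\begin{equation*}
h_i=\Big(1+\eta^{-2}\Big|\sum_jM_{ij}\psi_j\Big|^2\Big)^{-1}.
\end{equation*}
Let $\E_i$ be the expectation over $g_{i1},\ldots,g_{in}$. For a fixed vector $\psi_0$ and $t>0$, a Gaussian integration gives
\begin{equation*}
\E_i\,e^{-t|\psi_0+\sum_jg_{ij}\psi_j|^2}\leq\det\Big(1+t\sum_j\psi_j\psi_j^*\Big)^{-1}\leq\frac1{1+tm_i}\leq\frac1{\sqrt{tm_i}}.
\end{equation*}
Since $(1+y)^{-1}=\int_0^\infty e^{-s-sy}\,\ud s$, it follows that $\E_ih_i\leq C\eta\sqrt{n/m_i}$.

On the other hand, Jensen's inequality gives
\begin{equation*}
\sum_i\frac{h_i}{m_i}\leq\sum_i\left\langle\frac{\one_{\{i\in I\}}}{|I|}\right\rangle\leq1 .
\end{equation*}
Use this for the indices with $m_i\leq n\eta^{2/3}$, and the previous bound for the others. We obtain $\E\sum_ih_i\leq Cn\eta^{2/3}$. Integrating (\ref{etaderivative}) from $0$ to $\eta$ proves (i).
\end{proof}

\end{document}
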